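\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\n}{\nabla}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\mbt}{\boldsymbol{\theta}}
\newcommand{\mbr}{\mathbf{r}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defses}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

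\begin{document}

\begin{center}
{\LARGE\bfseries Mean curvature flow inside rotational tori without transversality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study mean curvature flow with a Neumann boundary condition inside a torus of revolution in $\R^{n+1}$, making no transversality assumption on the initial disc. Every weak flow converges as $t\to\infty$ to a finite sum of flat cross-sections, at the rate $t^{-1/(n-2)}$ if $n\geq3$ and $e^{-c\sqrt t}$ if $n=2$. These rates are attained, in every dimension, by smooth flows of embedded discs in the standard torus. From almost every leaf of a foliation there is a flow which is smooth after a finite time and converges exponentially.
\end{abstract}

\section{Introduction}

Lambert \cite{Lambert} proved that a disc inside a torus of revolution, perpendicular to the torus and transversal to the rotational vector field, flows by mean curvature to a flat cross-section. Here we remove the transversality hypothesis. No gradient estimate is then available and singularities may form, so we work with Brakke flows. We show that the flow still has a unique limit made of flat cross-sections, and we find the optimal rate of convergence. The place of the gradient estimate is taken by an estimate on the set of angles which the flow occupies.

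Lambert's theorem has its origin in Huisken's result \cite{Huisken} for graphs in a cylinder. Lira and Wanderley \cite{LW} treated general Killing graphs, which are again transversal by definition. For non-graphical data, Giga, Ohnuma and Sato \cite{GOS} studied the large time behaviour of the level set function in a convex cylinder. For an individual weak flow the main difficulty is higher multiplicity. In closed manifolds Mramor and Sun \cite{MS} obtain uniqueness of such limits when they are strictly stable, which cross-sections are not. Chen and Sun \cite{CS} constructed a rotationally symmetric flow in a round cylinder in $\R^3$ converging to a double disc. Su, Tsai and Wood \cite{STW} constructed Lagrangian flows with a neck pinching at infinite time at a polynomial rate. We know of no earlier rate of convergence valid for all Brakke flows and all multiplicities in the present problem.

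Let $n\geq2$, let $\Omega$ be a compact connected smooth domain in $\{x=(y,r)\in\R^{n-1}\times\R: r>0\}$, and let $\Sigma\subset\R^{n+1}$ be the torus swept out by rotating $\partial\Omega$, with outward normal $\mu$. The classical problem is
\begin{equation}\label{MCF}
\frac{d\mathbf F}{dt}=\HH\ \text{ on }M^n,\qquad \mathbf F\in\Sigma\ \text{ and }\ \ip{\nu}{\mu}=0\ \text{ on }\partial M^n .
\end{equation}
We let the angle of rotation $\theta$ range over $\R$, that is, we work on the cover $\T=\Omega\times\R$ of the solid torus. Every immersed disc lifts to $\T$, however often it wraps around. The flat cross-sections are $D_c=\Omega\times\{c\}$. A \emph{weak flow} is a compactly supported integral Brakke flow in $\T$ with free boundary, in the sense of Edelen \cite{Edelen}; see Definition \ref{weak}. Any flow of discs by \eqref{MCF} which stays in the solid torus is an example. For a constant $c>0$ put
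\[\omega(t)=t^{-\frac1{n-2}}\quad(n\geq3),\qquad\qquad \omega(t)=e^{-c\sqrt t}\quad(n=2).\]

\begin{theorem}\label{main}
Let $V_t$ be a weak flow with initial area at most $\Lambda$. There are $C,c,N>0$, depending only on $\Sigma$ and $\Lambda$, such that the following hold.
\begin{enumerate}
\item[(i)] For $t\geq C$, the support of $V_t$ lies within angle $C\omega(t)$ of a union of at most $N$ cross-sections.
\item[(ii)] There are $k\geq0$, distinct angles $\theta_1,\dots,\theta_k$ and positive integers $m_i$ such that $V_t\to\sum_i m_iD_{\theta_i}$ as measures when $t\to\infty$. For large $t$ the cross-sections in (i) may be taken to be the $D_{\theta_i}$.
\item[(iii)] If the flow is unit-regular and $m_i=1$, then near $D_{\theta_i}$ it is eventually a smooth graph over $\Omega$, and it converges exponentially in every $C^l$ norm.
\end{enumerate}
\end{theorem}

The requirement that the initial manifold lifts to $\T$ cannot be dropped: in the standard torus, the section by the hyperplane $\{y_1=0\}$ is a static solution. Higher multiplicity cannot be excluded either, and the rate cannot be improved.

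\begin{theorem}\label{sharp}
Let $n\geq2$. Suppose that $\Omega$ is diffeomorphic to a ball and invariant under $y\mapsto-y$, as for the standard torus. Then \eqref{MCF} has a smooth solution $M_t$, $t\in[0,\infty)$, consisting of embedded discs of area arbitrarily close to $2|\Omega|$, which converges to $2D_0$. For large $t$ and some $c,C>0$ it satisfies
\[\begin{aligned}
c\,t^{-\frac1{n-2}}&\leq\max_{M_t}|\theta|\leq C\,t^{-\frac1{n-2}}&&(n\geq3),\\
e^{-C\sqrt t}&\leq\max_{M_t}|\theta|\leq e^{-c\sqrt t}&&(n=2).
\end{aligned}\]
\end{theorem}

By Theorem \ref{main}, a unit-regular flow of area less than $2|\Omega|$ either vanishes or converges exponentially to one cross-section. Theorem \ref{sharp} shows that this area bound is sharp. Slow convergence is nevertheless exceptional.

\begin{theorem}\label{generic}
Let $g$ be a smooth function on $\T$ with $\ip{\on g}{\mu}=0$, such that $\{|g|\leq1\}$ is compact and contains no critical point. For almost every $s\in(-1,1)$ there is a unit-regular weak flow from $\{g=s\}$ with all $m_i=1$. After a finite time it therefore consists of $k$ smooth graphs converging exponentially to distinct cross-sections. If $g$ has opposite signs at the two ends of $\T$, then $k$ is odd, and so $k=1$ for leaves of area less than $3|\Omega|$.
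\end{theorem}

We make no claim that the weak flow from a given initial manifold is unique.

The proof of Theorem \ref{main} starts from the observation that a cross-section which the flow has left is never met again. An iteration with the Sobolev inequality, followed by a version of Brakke's clearing out lemma \cite{Brakke}, then bounds the time for which the flow can occupy a whole interval of angles. The decay needed for the iteration comes from Lambert's function $r^2\theta^2$. Theorem \ref{generic} uses the approximation and the $L^1$ curvature estimate of Evans and Spruck \cite{ES}; see \cite{Aimi,UL} for earlier Neumann versions of their theory. Theorem \ref{sharp} is proved by a shooting argument, as in \cite{CS}, but with the neck controlled by energy in place of rotational symmetry.

We write $\on$ for the ambient derivative, $\n$ and $\dv_V$ for tangential derivatives, $D$ for derivatives on $\Omega$, and $^\top$ for the tangential projection. Constants $c,C>0$ may change from line to line.

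\section{The torus and weak flows}\label{torus}

The metric on $\T$ is the flat metric $dx^2+r^2d\theta^2$, with $0<r_0\leq r\leq r_1$. We also write $\Sigma$ for $\partial\T$. Let $\mbr=\on r$ and let $Z=\partial_\theta=r\mbt$ be the rotational Killing field, which is tangent to $\Sigma$. Since $\on\theta=Z/r^2$, on any $n$-plane we have
\begin{align}
\dv_V\big(\psi(\theta)Z\big)&=\psi'(\theta)\,|\mbt^\top|^2,\label{div1}\\
\dv_V\on\big(\psi(\theta)\big)&=r^{-2}\left(\psi''|\mbt^\top|^2-2\psi'\ip{\mbr^\top}{\mbt^\top}\right).\label{div2}
\end{align}
A graph $\theta=u(x)$ has area $\int\sqrt{1+r^2|Du|^2}\,dx$. If $\nu$ is its upward normal and $\HH=-H\nu$, then
\begin{equation}\label{graph}
rH=-\dv\big(r\,\mba(u)\big),\qquad \mba(u)=\frac{rDu}{\sqrt{1+r^2|Du|^2}} .
\end{equation}

\begin{defses}\label{weak}
A \emph{weak flow} is a family of Radon measures $V_t$, $t\geq0$, on $\T$, supported in a compact set on each bounded time interval, with two properties. First, for almost every $t$, $V_t$ is an integral $n$-varifold and there is $\HH\in L^2(V_t)$, tangent to $\Sigma$ at points of $\Sigma$, such that $\int\dv_VX\,dV_t=-\int\ip{\HH}{X}dV_t$ for all $C^1$ fields $X$ tangent to $\Sigma$. Second,
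\begin{equation}\label{brakke}
\int\phi\,dV_t\,\Big|_{t=t_0}^{t_1}\leq\int_{t_0}^{t_1}\!\!\int\partial_t\phi+\ip{\on\phi}{\HH}-\phi|\HH|^2\,dV_t\,dt
\end{equation}
for all $t_0<t_1$ and all $C^1$ functions $\phi\geq0$ with $\ip{\on\phi}{\mu}=0$ on $\Sigma$.
\end{defses}

A flow is \emph{unit-regular} if it is smooth near every spacetime point of reflected Gaussian density one \cite[Definition 1.1]{Bao}. Smooth properly embedded flows have this property, as do the flows constructed in \cite[Theorem 9.1]{Edelen}. We use three known results. They are local, so they apply in $\T$ and in $\T\times\R$.

\begin{enumerate}
\item[(F1)] For a varifold $V$ as above there is a measure $\sigma\geq0$ on $\Sigma$ such that, for every $C^1$ field $X$,
\[\int\dv_VX\,dV=-\int\ip{\HH}{X}dV+\int_\Sigma\ip{X}{\mu}\,(H^\Sigma dV+d\sigma),\]
where $H^\Sigma=\dv_\Sigma\mu$ \cite[Proposition 3.2 and its proof]{Edelen}.
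\item[(F2)] A sequence of free boundary Brakke flows with locally bounded area has a subsequence converging, as measures at every time, to such a flow. For almost every time a further subsequence converges as varifolds, with $\HH$ locally bounded in $L^2$ \cite[Theorem 4.14 and Section 3]{Edelen}.
\item[(F3)] A limit of unit-regular flows is unit-regular, and the convergence is smooth near each point where the limit has density one \cite[Theorem 8.1]{Edelen}, \cite[Theorem 1.2 and its proof]{Bao}.
\end{enumerate}

\section{Evolution inequalities and initial estimates}

Until the end of Section \ref{conv}, $V_t$ is a weak flow with $V_0(\T)\leq\Lambda$, and constants depend only on $\Sigma$ and $\Lambda$ unless we say otherwise. Taking $\phi=1$ in \eqref{brakke} shows that the area is nonincreasing and that
\begin{equation}\label{L2H}
\int_0^\infty\!\!\int|\HH|^2\,dV_t\,dt\leq\Lambda .
\end{equation}
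We will study the compact set of angles $\Theta_t=\theta(\spt V_t)\subset\R$.

\begin{lemma}\label{nested}
If $t\geq t_0$ then $\Theta_t\subset\Theta_{t_0}$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a bounded interval missing $\Theta_{t_0}$. Put $q=((\theta-a)(b-\theta))_+$ and $\psi=q^4$. Since $|q'|$ is bounded below near the ends of $(a,b)$,
\[\psi''=12q^2q'^2-8q^3\geq6q^2q'^2-C_{a,b}\,\psi .\]
By \eqref{div2} and Young's inequality, $\dv_V\on\psi\geq-C_{a,b}\,\psi$. Now \eqref{brakke} and Gronwall's lemma give $\int\psi\,dV_t=0$ for $t\geq t_0$.
\end{proof}

Consequently, if $a,b\notin\Theta_{t_0}$, then the restriction of $V_t$ to $\{a<\theta<b\}$ is a weak flow for $t\geq t_0$. We call it a \emph{piece} of the flow.

The next lemma is a weak form of the computation in \cite[Proposition 5.2]{Lambert}.

\begin{lemma}\label{tilt}
If $\Theta_{t_0}\subset[c-1,c+1]$, then for $t_1\geq t_0$
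\[\int r^2(\theta-c)^2dV_{t_1}+\int_{t_0}^{t_1}\!\!\int|\mbt^\top|^2dV_t\,dt\leq\int r^2(\theta-c)^2dV_{t_0}.\]
\end{lemma}
\begin{proof}
As noted in \cite{Bao}, \eqref{brakke} holds for every smooth $\phi\geq0$ on $\T$. To see this, let $d$ be the distance to $\Sigma$ and take $\eta_j$ supported in $[0,1/j]$ with $\eta_j(0)=0$, $\eta_j'(0)=1$ and $|\eta_j'|\leq1$. The functions $\phi_j=\phi-\ip{\on\phi}{\on d}\eta_j(d)+C_\phi/j$ are admissible and have bounded gradients. As $\HH$ is tangent to $\Sigma$ on $\Sigma$, we have $\ip{\on\phi_j}{\HH}\to\ip{\on\phi}{\HH}$ pointwise, and we may pass to the limit.

Next, $|\ip{\mbr}{\HH}|\leq|\HH||\mbt^\top|$ almost everywhere. In the interior this holds because $\HH$ is normal \cite[5.8]{Brakke} and $\mbr\perp\mbt$. On $\Sigma$ it holds because $|\mbt^\top|=1$ almost everywhere there.

Take $\phi=r^2(\theta-c)^2$, so that $\on\phi=2(\theta-c)Z+2r(\theta-c)^2\mbr$. By \eqref{div1},
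\begin{align*}
\int\ip{\on\phi}{\HH}-\phi|\HH|^2\,dV_t&\leq\int-2|\mbt^\top|^2+(\theta-c)^2\left(2r|\HH||\mbt^\top|-r^2|\HH|^2\right)dV_t\\
&\leq-\int|\mbt^\top|^2dV_t .\qedhere
\end{align*}
\end{proof}

\section{Integral estimates}

Let $f\geq0$ be $C^1$. Applying (F1) to $f$ times an extension of $\mu$ bounds $\int f\,d\sigma$ by $C\int|\n f|+(|\HH|+1)f\,dV_t$. Allard's inequality $\|f\|_{n/(n-1)}\leq C(\int|\n f|\,dV+\int f\,d\|\delta V\|)$ for integral varifolds \cite[Section 7]{Allard}, with a partition of unity, then gives for almost every $t$
\begin{equation}\label{sob}
\left(\int f^{\frac n{n-1}}dV_t\right)^{\frac{n-1}n}\leq C\int|\n f|+(|\HH|+1)f\,dV_t .
\end{equation}
By H\"older's inequality there is $a_0=a_0(\Sigma)>0$ such that
\begin{equation}\label{sob2}
\left(\int f^{\frac n{n-1}}dV_t\right)^{\frac{n-1}n}\leq C\int|\n f|+|\HH|f\,dV_t\qquad\text{if }V_t(\{f>0\})\leq a_0 .
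\end{equation}

\begin{cor}\label{small}
A weak flow of area at most $a_0$ vanishes within a time $T_0=T_0(\Sigma)$.
\end{cor}
\begin{proof}
Take $f=1$ in \eqref{sob2}. While the area $a(t)$ is positive, $a'\leq-\int|\HH|^2dV_t\leq-ca^{(n-2)/n}$ almost everywhere. As $a$ is nonincreasing, we may integrate this inequality.
\end{proof}

We now adapt Brakke's clearing out argument \cite[6.3]{Brakke} to bands of angles.

\begin{lemma}\label{clear}
There is $\eta_0>0$ such that if $\ell\leq1$ and $V_{t_0}(\{|\theta-c|<\ell\})\leq\eta_0\ell^n$, then $c\notin\Theta_{t_0+1}$.
\end{lemma}
\begin{proof}
Let $K=1+6r_0^{-2}$ and $f=\big(1-\ell^{-2}[(\theta-c)^2+K(t-t_0)]\big)_+$. By \eqref{brakke} and \eqref{div2}, the function $m(t)=\ell^{-n}\int f^3dV_t$ is nonincreasing and $m'\leq-\ell^{-2}B$ almost everywhere, where
\[B=\ell^{2-n}\int f^3|\HH|^2+f|\n f|^2+\ell^{-2}f^2\,dV_t .\]
Clearly $\ell^{-n}\int f^2dV_t\leq B$. Since $f\leq1$, applying \eqref{sob} to $f^3$ and using Cauchy--Schwarz gives $\ell^{-n}\int f^{3n/(n-1)}dV_t\leq CB^{n/(n-1)}$. As $2<3<\frac{3n}{n-1}$, H\"older's inequality yields $m\leq CB^\gamma$ with $\gamma=\gamma(n)>1$.

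Thus $m'\leq-C^{-1}\ell^{-2}m^{1/\gamma}$ and $m(t_0)\leq\eta_0$. If $\eta_0$ is small, $m$ vanishes at time $t_0+\ell^2/(2K)$. At that time $f$ is still positive near $\theta=c$, and Lemma \ref{nested} completes the proof.
\end{proof}

\section{The width estimate via iteration}

For $0<w\leq1$ put
\[\kappa(w)=w^{n-2}\quad(n\geq3),\qquad\qquad\kappa(w)=1/\log(e/w)\quad(n=2).\]
This is the order of the capacity of a ball of radius $w$.

\begin{lemma}\label{gap}
There is $\eta>0$ with the following property. Let $I$ be an open interval of length $w\leq1$, and let $t$ be a time at which $V_t$ is a varifold as in Definition \ref{weak}. If
\[w^{-2}\int_{\{\theta\in I\}}|\mbt^\top|^2dV_t+\int|\HH|^2dV_t\leq\eta\,\kappa(w),\]
then $I\not\subset\Theta_{t+1}$.
\end{lemma}
\begin{proof}
Divide $I$ into $\lceil\Lambda/a_0\rceil$ equal intervals. One of them, say $(c-2\ell,c+2\ell)$, carries area at most $a_0$. Let $a(s)=V_t(\{|\theta-c|<s\})$. For $\ell\leq s<s'\leq2\ell$, \eqref{sob2} applied to a cutoff function of $\theta$ gives
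\begin{equation}\label{iter}
a(s)^{\frac{2n-2}{n}}\leq C\left(\frac1{(s'-s)^2}\int_{\{s<|\theta-c|<s'\}}|\mbt^\top|^2dV_t+\int|\HH|^2dV_t\right)a(s').
\end{equation}
By Lemma \ref{clear} it suffices to prove $a(\ell)\leq\eta_0\ell^n$. Note that $\ell$ is comparable to $w$.

If $n\geq3$, put $b_j=w^{-n}a((2-2^{-j})\ell)$ and $\beta=\frac n{2n-2}<1$. Then \eqref{iter} gives $b_j\leq(C4^j\eta\,b_{j+1})^\beta$. The sequence $b_j$ is bounded, so
\[b_0\leq\prod_{j\geq0}(C4^j\eta)^{\beta^{j+1}}\leq C\eta^{\frac n{n-2}},\]
which is enough when $\eta$ is small.

If $n=2$, let $K=\lceil A/\kappa(w)\rceil$ with $A\geq2$, and cut $[\ell,2\ell]$ into $2K$ equal intervals $[s,s']$. For at least $K$ of them the first integral in \eqref{iter} is at most $\eta\kappa(w)w^2/K$. For these,
\[a(s)\leq CK\eta\,\kappa(w)\,a(s')\leq CA\eta\,a(s').\]
If $CA\eta\leq1/e$, we obtain $a(\ell)\leq a_0e^{-K}\leq a_0e^{-A}w^2$. We choose first $A$ large and then $\eta$ small.
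\end{proof}

\begin{prop}[Width estimate]\label{width}
For $t\geq C$, every interval contained in $\Theta_t$ has length at most $C\omega(t)$.
\end{prop}
\begin{proof}
Let $L(t)$ be the supremum of these lengths, a nonincreasing function. If $I$ has length $1/2$, then \eqref{div1}, with $\psi'$ approximating the characteristic function of $I$, gives
\[\int_{\{\theta\in I\}}|\mbt^\top|^2dV_t\leq r_1\int|\HH|\,dV_t .\]
So by \eqref{L2H} there is a time $t\leq C$ at which Lemma \ref{gap} applies to all such $I$. Hence $L(t_1)\leq1/2$ for some $t_1\leq C$.

Suppose that $L(t_j)\leq w=2^{-j}$, and let $I\subset\Theta_{t_j}$ be an open interval of length $w/2$. There are $a,b\notin\Theta_{t_j}$ with $I\subset(a,b)$ and $b-a\leq2w$. For the corresponding piece, Lemma \ref{tilt} and \eqref{L2H} give
\[\int_{t_j}^\infty\!\!\int w^{-2}|\mbt^\top|^2+|\HH|^2\,dV_t\,dt\leq(r_1^2+1)\Lambda .\]
Thus Lemma \ref{gap} applies to this piece and to $I$ within time $C/\kappa(w)$. It follows that $L(t_{j+1})\leq w/2$, where $t_{j+1}=t_j+C/\kappa(2^{-j})$.

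Summing, $t_j\leq C2^{j(n-2)}$ if $n\geq3$ and $t_j\leq Cj^2$ if $n=2$. This is the assertion.
\end{proof}

\section{Long time behaviour and convergence}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $t\geq C$ and take $w=C\omega(t)$ larger than the bound in Proposition \ref{width}. In each interval $(jw,(j+1)w)$, $j\in\mathbb Z$, choose a point outside $\Theta_t$. These points cut the flow into finitely many pieces of angular width at most $2w$. At most $N=\Lambda/a_0$ of them have area greater than $a_0$. The others have vanished at time $t+T_0$ by Corollary \ref{small}. This proves (i).

(ii) By (i), $\Theta_\infty=\bigcap_t\Theta_t$ consists of $k\leq N$ points $\theta_1,\dots,\theta_k$. A piece whose interval misses $\Theta_\infty$ eventually vanishes, by compactness. For large $t$ the total area lost after time $t$ is less than $a_0$. Each such piece then has area less than $a_0$ at time $t$, and has vanished at time $t+T_0$. So $\Theta_{t+T_0}$ lies within $2w$ of $\Theta_\infty$, which is the statement about supports.

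To prove convergence of the measures we pass to a piece and assume $k=1$. By \eqref{L2H}, for each large $t$ there is $t'\in[t-1,t]$ with $\int|\HH|^2dV_{t'}\to0$ as $t\to\infty$. By (F1) the first variations of the $V_{t'}$ are bounded. By Allard's compactness theorem \cite[6.4]{Allard}, each subsequential limit is an integral varifold, supported in $D_{\theta_1}$ and stationary in the interior of $\T$. By the constancy theorem it equals $m_1D_{\theta_1}$ for an integer $m_1$.

Since $m_1|\Omega|=\lim V_t(\T)\geq a_0$, this integer is positive and independent of the subsequence. Finally, \eqref{brakke} on $[t',t]$ gives $\limsup\int\phi\,dV_t\leq m_1\int_{D_{\theta_1}}\phi$ for all smooth $\phi\geq0$. The total areas converge, so $V_t\to m_1D_{\theta_1}$.

(iii) The time translates of the piece near $D_{\theta_i}$ converge to the static flow $D_{\theta_i}$. By (F3) the convergence is smooth. So the piece is eventually a graph $\theta=u(x,t)$ with $u\to\theta_i$ smoothly. Put $P(t)=\min_c\int r^2(\theta-c)^2dV_t$. By Lemma \ref{tilt} and the Poincar\'e inequality on $\Omega$, for large $t$ the function $P$ is nonincreasing and $\int_t^\infty P\leq CP(t)$. Hence $P$ decays exponentially. By interpolation so does every $C^l$ norm of $Du$. Since $\theta_i\in\Theta_t$, so does $u-\theta_i$.
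\end{proof}

\section{Generic initial data}

Let $g$ be as in Theorem \ref{generic}; constants in this section may depend on $g$. Choose a smooth function $\beta$ with $\beta=0$ on $(-\infty,-1]$ and $\beta=1$ on $[1,\infty)$, such that on $(-1,1)$ the derivative $\beta'$ is positive, first increasing and then decreasing. Put $f_0=\beta(g)$. Choose $\theta_*$ with $\{|g|\leq1\}\subset\{|\theta|<\theta_*\}$, and let $P=\{|\theta|\leq\theta_*\}$.

We extend $f_0|_P$ by even reflection to a function periodic in $\theta$, and work on the compact quotient of $\T$. For $\e=2^{-j}$ let $f^\e$ solve
\[\partial_tf^\e=WH^\e,\qquad W=\sqrt{\e^2+|\on f^\e|^2},\qquad H^\e=\dv\big(\on f^\e/W\big),\]
with $\ip{\on f^\e}{\mu}=0$ and initial value $f_0$. By symmetry, $f^\e$ satisfies the Neumann condition on all of $\partial P$. The graphs $S^{\e,\sigma}_t=\{z=(f^\e(\cdot,t)-\sigma)/\e\}$ move by mean curvature with free boundary on $\Sigma\times\R$.

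\begin{lemma}\label{approx}
The solution exists for all time and, uniformly in $\e$,
\[0\leq f^\e\leq1,\qquad|\partial_tf^\e|+|\partial_\theta f^\e|\leq C,\qquad W\leq Ce^{Ct},\qquad\int_P|H^\e|\leq C .\]
\end{lemma}
\begin{proof}
The first two bounds follow from the maximum principle, since the problem is invariant under translation in $t$ and $\theta$. On the graph, $(\frac d{dt}-\Delta)\log W\leq0$, and $|\n_\mu\log W|\leq C$ at the boundary. This is the computation of \cite[Lemma 3.8]{Lambert} for the Killing field $\partial_z$. Let $d$ be a smooth function on $\Omega$ with $\ip{\on d}{\mu}=-1$. The maximum principle applied to $\log W+Cd-C't$ bounds $W$, and long time existence follows \cite{Lieberman}.

Next, $\partial_tH^\e=\dv(B\,\on\partial_tf^\e)$, where $B=W^{-1}(\mathrm{Id}-W^{-2}\on f^\e\otimes\on f^\e)\geq0$, and the conormal derivative vanishes. Multiplying by monotone approximations of $\operatorname{sign}\partial_tf^\e=\operatorname{sign}H^\e$ shows that $\int_P|H^\e|$ is nonincreasing.

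At $t=0$ we have $\on f_0/W=\zeta(\beta'(g)|\on g|/\e)\,\on g/|\on g|$ on $\{|g|\leq1\}$, where $\zeta(x)=x/\sqrt{1+x^2}$. Since $x\zeta'(x)\leq1$,
\[|H^\e|\leq C+C\e^{-1}|\beta''(g)|\,\zeta'(c\beta'(g)/\e).\]
By the coarea formula and the choice of $\beta$, the integral of this is bounded.
\end{proof}

After passing to a subsequence of $\e$, we have $f^\e\to f$ locally uniformly. Fix $\chi\in C_c^\infty(\R)$ with $\chi\geq0$, $\chi(0)>0$ and $\int\chi=1$, and put
\[A^\e(\sigma,t)=\int_{S^{\e,\sigma}_t\cap(P\times\R)}\chi(z).\]

\begin{lemma}\label{limit}
For almost every $\sigma\in(0,1)$ the following holds. Each sequence of $\e$ has a subsequence along which $A^\e(\sigma,t)\to V_t(\T)$ for all $t$, where $V_t$ is a unit-regular weak flow from $\{f_0=\sigma\}\cap P$. If an open interval $I\subset(-\theta_*,\theta_*)$ misses $\Theta_t$, then $f(\cdot,t)-\sigma$ does not take both signs on $\{\theta\in I\}$.
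\end{lemma}
\begin{proof}
The initial graphs converge smoothly on compact sets to $\{f_0=\sigma\}\times\R$. The test function $e^{-\sqrt{1+z^2}}$ in \eqref{brakke} gives local area bounds independent of $\e$. So (F2) and (F3) provide a unit-regular limit flow $\widehat V_t$.

The area element of the graph is $W/\e$, and $|\nu_z|=\e/W$. Hence for each $K$,
\[\int_0^1\int_{S_t^{\e,\sigma}\cap\{|z|\leq K\}}\nu_z^2\;d\sigma\leq CK\e .\]
This is summable over $\e=2^{-j}$. So for almost every $\sigma$ the inner integral tends to zero for almost every $t$ and all $K$. At such times (F2) shows that $\partial_z$ is tangent to $\widehat V_t$ and that $\int\partial_z\phi\,d\widehat V_t=0$ for every test function $\phi$. Thus $\widehat V_t$ is a product with $\R$ for almost every $t$.

Define $V_t$, for all $t$, by $\int\phi\,dV_t=\int\phi\,\chi(z)\,d\widehat V_t$. This flow inherits \eqref{brakke} and unit-regularity. By the proof of Lemma \ref{nested} it avoids a fixed neighbourhood of $\{\theta=\pm\theta_*\}$, so we may restrict it to $P$.

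Suppose that $f(\cdot,t)-\sigma$ takes both signs on $\{\theta\in I\}$. Then it does so on a compact sub-band. The relative isoperimetric inequality, in the product of this sub-band with a small interval around $z=0$, bounds the area of $S^{\e,\sigma}_t$ there from below. So $I$ meets $\Theta_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Suppose that $f(\cdot,t)$ has oscillation $3\delta$ on some cross-section. As $|\partial_\theta f|\leq C$, for all $\sigma$ in an interval the function $f(\cdot,t)-\sigma$ takes both signs on every cross-section within angle $\delta/C$ of it. The leaves have bounded area, so Lemma \ref{limit} and Proposition \ref{width} give $\delta\leq C\omega(t)$ for large $t$. Hence, along some $t_j\to\infty$, $f(\cdot,t_j)$ converges uniformly to a Lipschitz function $f_\infty(\theta)$.

Let $N(\sigma)$ be the number of solutions of $f_\infty=\sigma$ in $[-\theta_*,\theta_*]$. For almost every $\sigma$ this is finite and $f_\infty-\sigma$ changes sign at each solution. By Lemma \ref{limit}, all these solutions lie in $\Theta_\infty$ for every limit flow. Let $A_j(\sigma)=\liminf_\e A^\e(\sigma,t_j)$. For a limit flow along a subsequence attaining this lower limit,
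\begin{equation}\label{count}
A_j(\sigma)\geq|\Omega|\sum_im_i\geq|\Omega|\,k\geq|\Omega|\,N(\sigma).
\end{equation}
On the other hand $W\leq\e+|\on f^\e|^2/W$. Integrating by parts at time $t_j$,
\[\int_0^1A^\e(\sigma,t_j)\,d\sigma\leq\int_PW\leq C\e-\int_P(f^\e-f_\infty)H^\e+\int_P|\on f_\infty| .\]
The last integral equals $|\Omega|\int_0^1N\,d\sigma$. By Fatou's lemma and Lemma \ref{approx},
\[\int_0^1\big(A_j-|\Omega|N\big)\,d\sigma\leq C\sup|f(\cdot,t_j)-f_\infty|\to0 .\]
So for almost every $\sigma$ there is $j$ with $A_j(\sigma)<|\Omega|(N(\sigma)+1)$. By \eqref{count}, the corresponding flow has $k=N(\sigma)$ and all $m_i=1$. Theorem \ref{main}(iii) now applies.

Finally, Lemma \ref{limit} shows that $f(\cdot,t)$ is constant on fixed bands around $\theta=\pm\theta_*$. Comparing the graphs with shrinking spheres shows that these constants do not depend on $t$. If $g$ has opposite signs at the two ends, the constants are $0$ and $1$, and so $N(\sigma)$ is odd.
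\end{proof}

\begin{remark}
By (F2) and (F3), limits of these flows give a unit-regular weak flow from every leaf $\{g=s\}$, $|s|<1$, including leaves which wrap around the torus several times.
\end{remark}

\section{Optimality of the rate}

We now prove Theorem \ref{sharp}. The solution will consist of two nearly flat sheets joined at the boundary by half of a small catenoid.

By Brouwer's theorem $\Omega$ meets $\{y=0\}$. Let $p\in\partial\Omega$ be the point of this intersection with least $r$, and scale so that $r(p)=1$. All hypersurfaces in this section are invariant under $y\mapsto-y$ and $\theta\mapsto-\theta$, and the flow preserves these symmetries. We write $M^+=M\cap\{\theta\geq0\}$, and $K^+$ for the region between $M^+$ and $D_0$. The \emph{excess} and the \emph{mean height} of $M$ are
\[E(M)=|M^+|-|\Omega|,\qquad h(M)=\frac1J\int_{K^+}r^2\,dx\,d\theta,\qquad\text{where }J=\int_\Omega r^2dx .\]
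With $\|\cdot\|$ the norm of $L^2(M^+)$, along the flow we have
\begin{equation}\label{Eh}
\frac{dE}{dt}=-\|H\|^2,\qquad J\frac{dh}{dt}=-\int_{M^+}rH .
\end{equation}

\subsection*{The model discs}

Take Fermi coordinates for $\partial\Omega$ at $p$ respecting the symmetry, and divide them by a small $\e>0$ to get coordinates $\xi$ with $\xi_n\geq0$. Put $z=\theta/\e$, $\rho=|\xi|$ and $\Omega_R=\Omega\setminus\{\rho<R\}$. In the coordinates $(\xi,z)$, the metric divided by $\e^2$ converges smoothly on compact sets to the Euclidean one. The symbol $o(\cdot)$ refers to $\e\to0$.

Let $\alpha=|S^{n-1}|/2$. Let $\Gamma(\rho)=\log\rho$ if $n=2$, and $\Gamma(\rho)=-\rho^{2-n}/(n-2)$ if $n\geq3$. The upper half of the unit catenoid is the graph of
\[v(\rho)=\int_1^\rho(s^{2n-2}-1)^{-1/2}ds=\Gamma(\rho)+b+O(\rho^{4-3n}).\]
Here $b>0$, with $b=\log2$ if $n=2$, and $v'/\sqrt{1+v'^2}=\Gamma'$.

Let $G$ be the Neumann Green function defined by
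\[\dv(r^2DG)=\alpha\delta_p-\alpha r^2/J,\qquad\int_\Omega r^2G\,dx=0 .\]
The function $G-\Gamma(|x-p|)$ solves a Neumann problem with interior data $O(|x-p|^{1-n})$ and boundary data $O(|x-p|^{2-n})$. The standard potential estimates therefore give
\[G=\Gamma(|x-p|)+g_0+O(|x-p|^{5/2-n}),\]
with the corresponding bounds on derivatives. Here $g_0$ is a constant, taken to be zero if $n\geq3$. Define
\[h_\e=\begin{cases}b\e,&n\geq3,\\ \e\big(\log\frac1\e+b-g_0\big),&n=2,\end{cases}\qquad
E_\e=\begin{cases}\alpha b\e^n/n,&n\geq3,\\ \frac\pi2\e h_\e-\frac\pi4\e^2,&n=2.\end{cases}\]
Writing a prime for $d/d\e$, we have $h_\e'\geq c$ for small $\e$, and $E_\e'=\alpha\e^{n-1}h_\e'$.

Put $U=h_\e+\e^{n-1}G$. Let $u_\e$ equal $\e v(\rho)$ for $1\leq\rho\leq\e^{-1/2}$ and $U$ on $\Omega_{2\e^{-1/2}}$, interpolating with a cutoff function of $\sqrt\e\rho$. Then $u_\e$ satisfies the Neumann condition, and $u_\e\geq c\e$ on $\Omega_2$. So $N_\e=\{|\theta|=u_\e\}$ is a smooth embedded disc perpendicular to $\Sigma$.

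\begin{lemma}\label{model}
For fixed $R\geq2$,
\[\|\mba(u_\e)-rDU\|_{L^2(\Omega_R)}=o(\e^{n/2}),\quad h(N_\e)=h_\e+o(\e^{n/2}),\quad E(N_\e)=E_\e+o(\e^n).\]
\end{lemma}
\begin{proof}
By the expansions of $v$ and $G$, the quantity $|\mba(u_\e)-rDU|$ is at most $C\rho^{1-n}(\e\rho)^{1/2}$ for $2\leq\rho\leq2\e^{-1/2}$, and at most $C(|x-p|/\e)^{3-3n}$ further out. Integration gives the first claim. The second holds because $|u_\e-U|\leq C\e$ on $\Omega_1$, this difference is supported in a set of volume $O(\e^{n/2})$, and $\int_{\{\rho<1\}}|U|\,dx=O(\e^{n+1})$.

For the third, the region $\rho\leq R$ contributes to $\e^{-n}E(N_\e)$ the amount
\[\frac\alpha n\left(v(R)+R\sqrt{R^{2n-2}-1}-R^n\right)+o(1).\]
If $n\geq3$, the rest contributes $O(R^{2-n})$, and we let $R\to\infty$. If $n=2$, the displayed amount is $\frac\pi2(\log R+b-\frac12)+O(R^{-2})+o(1)$. By the pointwise bounds above, and up to errors of the same size, the rest contributes
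\[\frac1{2\e^2}\int_{\Omega_R}r^2|DU|^2dx=\frac\pi2\left(\frac{h_\e}\e-\log R-b\right)+o(1),\]
where we integrated by parts. We add the two and let $R\to\infty$.
\end{proof}

\subsection*{The energy near a model disc}

Fix a smooth transversal vector field $Y$ along the catenoid, invariant under its symmetries and equal to $\partial_z$ on the upper half where $\rho\geq2$. Let $\cC_R=\{z=v(\rho),\ 1\leq\rho\leq R,\ \xi_n\geq0\}$. For a function $f$ on $\cC_R$ which is invariant under $y\mapsto-y$, let $A(f)$ be the Euclidean area of $\{q+f(q)Y(q):q\in\cC_R\}$. Let $[f]$ be the average of $f$ over $\rho=R$, and put
\[\cE(f)=A(f)-A(0)-\alpha[f].\]

\begin{lemma}\label{index}
There are $R>2$, $\delta>0$, a smooth function $f_-$ on the catenoid, invariant under its symmetries and supported in $\rho<R$, and a linear functional $s$, bounded on $L^2(\cC_R)$ with $s(f_-)=1$, such that
\[c\|f\|_{H^1(\cC_R)}^2-Cs(f)^2\leq\cE(f)\leq C\|f\|^2_{H^1(\cC_R)}\qquad\text{if }|f|,|\n f|\leq\delta,\]
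and $\cE(\sigma f_-)\leq-c\sigma^2$ for small $\sigma$.
\end{lemma}
\begin{proof}
The first variation of $\cE$ at $0$ vanishes. In terms of the normal component $\psi=f\ip Y\nu$, the second variation is
\[Q=\int_{\cC_R}|\n\psi|^2-n(n-1)\rho^{-2n}\psi^2-q\int_{\{\rho=R\}}\psi^2 .\]
Here $q=O(R^{1-2n})$ is the conormal derivative of $\log\nu_z$, where $\nu_z=\sqrt{1-\rho^{2-2n}}$. Indeed $\psi=f\nu_z$ near $\rho=R$, where the natural boundary condition is $\partial_\rho f=0$. After reflection in $\xi_n=0$, the function $\psi$ is even in $\xi$, so only spherical harmonics of even degree occur.

For degree at least two, the eigenvalue on the sphere is at least $2n$. Let $L=\Delta+n(n-1)\rho^{-2n}-2n\rho^{-2}$, acting on radial functions. Horizontal translations give Jacobi fields and the horizontal coordinates are harmonic. Therefore
\[L\rho^{1-n}=-(n+1)\rho^{-1-n},\qquad L\rho=n(n-1)\rho^{1-2n}-(n+1)\rho^{-1}.\]
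So $\rho^{1-n}+\rho/n$ is a positive strict supersolution. Its conormal derivative vanishes at $\rho=1$, and its logarithmic conormal derivative at $\rho=R$ exceeds $q$ for large $R$. Hence $Q$ is positive definite on these modes.

On radial functions, $\nu_z$ is a Jacobi field satisfying the boundary condition at $\rho=R$. It is positive except at $\rho=1$, where it vanishes with nonzero conormal derivative. Thus $Q\geq0$ on radial functions vanishing at $\rho=1$, and the index is at most one. A radial null vector would be a multiple of $\nu_z$ with zero conormal derivative at $\rho=1$, so there is none.

The Jacobi field of dilations changes sign. So for large $R$ there is $f_-$ as in the statement with $Q(f_-,f_-)<0$. Hence $Q$ is nondegenerate of index one, and is coercive on the kernel of $s(f)=Q(f,f_-)/Q(f_-,f_-)$. Integration by parts shows that $s$ is bounded on $L^2$. Since $|\cE(f)-\frac12Q(f,f)|\leq C\|f\|_{C^1}\|f\|^2_{H^1}$, the lemma follows.
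\end{proof}

We fix $R$, $f_-$ and a sufficiently small $\delta$. A symmetric function $f$ on $N_\e$ defines a hypersurface $M$. On $\cC_R$ it is given by $q+fY$ in the coordinates $(\xi,z)$, and over $\Omega_2$ it is the graph of $u=u_\e+\e f$. It is perpendicular to $\Sigma$ exactly when $f$ satisfies the Neumann condition. Derivatives of $f$ are always measured at scale $\e$.

We call such a perpendicular $M$ an \emph{$\e$-neck} if
\[h(M)=h_\e,\qquad|f|\leq\delta\ \text{ on }\cC_R,\qquad|\n f|\leq\delta\ \text{ everywhere}.\]
The first condition determines $\e$, and hence $f$, from $M$. We put $\varphi=\e f$, $s=s(f)$ and
\[\cD=\e^{-n}\int_{\Omega_R}|D\varphi|^2dx,\qquad\Phi=\frac{E(M)-E_\e}{\e^n},\qquad\lambda=\frac{\e^{n-1}}J\left(\alpha+\frac{n\Phi}{h_\e'}\right).\]

By Lemma \ref{model}, $\int_{\Omega_R}r^2\varphi\,dx=o(\e^{n/2})$. The Sobolev--Poincar\'e constants of $\Omega_R$ are independent of $\e$, as one sees by extending functions across $\{\rho<R\}$. Hence
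\begin{equation}\label{poinc}
\|\varphi\|_{L^l(\Omega_R)}\leq C\e^{n/2}(1+\cD^{1/2})
\end{equation}
for $l=2$, and also for $l=\frac{2n}{n-2}$ if $n\geq3$. Replacing $\mba(u_\e)$ by $rDU$ and integrating by parts gives
\begin{equation}\label{calib}
\int_{\Omega_R}r\,\mba(u_\e)\cdot D\varphi\,dx=-\alpha\e^n[f]+o(\e^n)(1+\cD^{1/2}).
\end{equation}
The area integrand is uniformly convex on bounded sets of gradients. Expanding it about $u_\e$ on $\Omega_R$, and using \eqref{calib} and Lemma \ref{model}, we obtain
\begin{equation}\label{energy}
\cE(f)+c\cD-o(1)\leq\Phi\leq\cE(f)+C\cD+o(1).
\end{equation}
In particular,
\begin{equation}\label{coerce}
c\big(\|f\|^2_{H^1(\cC_R)}+\cD\big)\leq\Phi+Cs^2+o(1).
\end{equation}
Along a flow of necks $\e$ depends on $t$, and \eqref{Eh} gives
\begin{equation}\label{dPhi}
\frac{d\Phi}{dt}=-\e^{-n}\left(\|H\|^2-\lambda\int_{M^+}rH\right).
\end{equation}

\begin{lemma}\label{stat}
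Consider a sequence of $\e$-necks with $\e\to0$, $\Phi\leq1$ and uniform local $C^{1,1/2}$ bounds on $\n f$.
\begin{enumerate}
\item[(a)] If $\|H\|^2=o(\e^{n-2})$, then $f\to0$ in $C^2$ on compact subsets of the catenoid.
\item[(b)] If $\|H\|^2\leq\lambda\int_{M^+}rH$, then $\Phi\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{coerce}, $\cD$ and $|\Phi|$ are bounded.

(a) A subsequence of the rescaled hypersurfaces converges. After reflection in $\xi_n=0$, the limit is a complete connected minimal immersion with two ends, each a graph of bounded slope over an exterior domain. Such ends are regular at infinity (\cite[Proposition 3]{Schoen} for $n\geq3$; \cite{Bers} and \cite[Proposition 1]{Schoen} for $n=2$). A complete connected minimal immersion with exactly two ends, both regular at infinity, is a catenoid \cite[Theorem 3]{Schoen}.

By symmetry, the upper half of the limit is $z=\tau v(\rho/\tau)$ for some $\tau>0$. If $n=2$, the limit of $f$ has finite Dirichlet integral, so $\tau=1$. If $n\geq3$, it lies in $L^{2n/(n-2)}$ by \eqref{poinc}, so $\tau b=b$. In both cases the limit of $f$ is zero.

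(b) Here $\|H\|\leq C|\lambda|\leq C\e^{n-1}$, so (a) applies. We claim that $\|H-\lambda r\|=o(\e^{n/2})$. This is immediate if $n\geq3$.

If $n=2$, then $h_\e'\to\infty$, so $\lambda J=\pi\e(1+o(1))$. Integrating \eqref{graph} and using (a) gives $\int_{\Omega_R}rH\,dx=\pi\e(1+o(1))$. This differs from $\int_{M^+}rH$ by at most $C\|H\|(\e+\|Du\|_{L^2(\Omega_R)})=o(\e)$. Also $\int_{M^+}r^2\to J$. The hypothesis now gives
\[\|H-\lambda r\|^2\leq\lambda\left(\lambda\int_{M^+}r^2-\int_{M^+}rH\right)=o(\e^2),\]
which proves the claim.

Multiply \eqref{graph} by $\varphi$ and integrate over $\Omega_R$. The boundary term is $o(\e^n)$ by (a). By the claim and \eqref{poinc},
\[\int_{\Omega_R}r\,\mba(u)\cdot D\varphi=\int_{\Omega_R}r(H-\lambda r)\varphi+\lambda\int_{\Omega_R}r^2\varphi+o(\e^n)=o(\e^n).\]
We subtract \eqref{calib} and use $(\mba(u)-\mba(u_\e))\cdot D\varphi\geq c|D\varphi|^2$ to get $\cD\to0$. Then $\Phi\to0$ by \eqref{energy}.
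\end{proof}

\subsection*{The shooting argument}

\begin{proof}[Proof of Theorem \ref{sharp}]
We choose small constants $\gamma$, then $\eta\leq\gamma^2$, and then $\e_0$.

\emph{Step 1: initial data.} For $|\sigma|\leq\gamma/2$ take $f=\sigma f_-$ on $N_{\e_0}$. Add to $u$ a multiple of a fixed symmetric bump function supported in the interior of $\Omega$, so that $h=h_{\e_0}$. By Lemma \ref{model} the multiple is $o(\e_0^{n/2})$. This gives a continuous family of $\e_0$-necks $M^\sigma$ with $s=\sigma$ and $\Phi=\cE(\sigma f_-)+o(1)$.

By Lemma \ref{index}, we have $\Phi<\eta$ throughout the family, $\Phi>-\eta$ at $\sigma=0$, and $\Phi<-\eta$ at $\sigma=\pm\gamma/2$. So there are $\sigma_-<0<\sigma_+$ with $\Phi=-\eta$ at $\sigma_\pm$ and $|\Phi|<\eta$ between them.

Each $M^\sigma$ has a short time solution of \eqref{MCF}, depending continuously on the data \cite{Stahl,Lieberman}. For $\sigma\in(\sigma_-,\sigma_+)$, let $[0,T(\sigma))$ be the largest interval on which this solution exists and consists of necks with $|s|<\gamma$ and $|\Phi|<\eta$. Put $T(\sigma_\pm)=0$.

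\emph{Step 2: regularity.} On $[0,T)$ we have $\frac12E_\e\leq E\leq2E_\e$. Since $E$ is nonincreasing, $\e\leq C\e_0$. By \eqref{Eh}, for $t'<t$,
\begin{equation}\label{slow}
|h(t)-h(t')|\leq C\sqrt{(t-t')\,E(t')} .
\end{equation}
Thus $\e$ changes by a factor $1+o(1)$ on time intervals of length $\e^2$. On such an interval we freeze the coordinates and rescale time by $\e^{-2}$. The flow is then locally a graph with bounded gradient. It solves a uniformly parabolic quasilinear equation with a homogeneous Neumann condition.

The local H\"older gradient and Schauder estimates \cite{Lieberman}, together with the bounds on the initial data, bound $\n f$ locally in $C^{1,1/2}$ on $[0,T)$. The bound is independent of $\gamma,\eta,\e_0$. In particular $|H|\leq C/\e$, whence $|d\e/dt|\leq C/\e$ and $|ds/dt|\leq C\e^{-2}$.

By \eqref{coerce}, $\|f\|^2_{H^1(\cC_R)}+\cD\leq C\gamma^2$. For small $\gamma$, interpolation improves $\delta$ to $\delta/2$ in the definition of a neck. So if $T<\infty$, the solution continues past $T$ as a flow of necks, and at time $T$ either $|s|=\gamma$ or $|\Phi|=\eta$.

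\emph{Step 3: the only exit is $\Phi=-\eta$.} By Lemma \ref{stat}(a) there is $c_\gamma>0$, independent of $\eta$, such that $\|H\|^2\geq c_\gamma\e^{n-2}$ whenever $|s|\geq\gamma/2$ and $\e$ is small. Then \eqref{dPhi} gives $d\Phi/dt\leq-\frac12c_\gamma\e^{-2}$. So while $|s|$ moves from $\gamma/2$ to $\gamma$, the quantity $\Phi$ drops by at least $c_\gamma\gamma/C$. We take $2\eta$ smaller than this, which excludes $|s|=\gamma$.

By Lemma \ref{stat}(b) and \eqref{dPhi}, if $\e_0$ is small then $d\Phi/dt<0$ whenever $|\Phi|=\eta$. This excludes $\Phi=\eta$ at time $T$, and shows that the level $\Phi=-\eta$ is crossed transversally.

\emph{Step 4: an immortal solution.} Suppose that $T(\sigma)<\infty$ for all $\sigma\in[\sigma_-,\sigma_+]$. By Step 3, $T$ is continuous, and so is the value of $s$ at time $T(\sigma)$. This value is never zero, by \eqref{coerce} with $\Phi=-\eta$. But it is negative at $\sigma_-$ and positive at $\sigma_+$, a contradiction. So $T(\sigma)=\infty$ for some $\sigma$.

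Let $M_t$ be this solution. We have $u>0$ on $\rho=2$, so $u>0$ on $\Omega_2$ by the maximum principle. Hence $M_t$ is an embedded disc. Its area $2|\Omega|+2E$ exceeds $2|\Omega|$ and is as close to it as we wish. The set $\Theta_t$ is a symmetric interval, so Theorem \ref{main} gives $M_t\to2D_0$ and the upper bounds.

\emph{Step 5: the lower bound.} We have $E\leq2E_\e\leq Ch^2\kappa(h)$. By \eqref{slow}, $h$ needs time at least $c/\kappa(w)$ to fall from $w$ to $w/2$. So the first time at which $h=2^{-j}h(0)$, $j\geq1$, is at least $c\,2^{j(n-2)}$ if $n\geq3$, and at least $cj^2$ if $n=2$. Since $\max_{M_t}|\theta|\geq h(t)$, the lower bounds follow. After a translation in time, the solution is smooth up to $t=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aimi} S.~Aimi. Level set mean curvature flow with Neumann boundary conditions. arXiv:2103.16386.

\bibitem{Allard} W.~K. Allard. On the first variation of a varifold. \emph{Annals of Mathematics}, 95:417--491, 1972.

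\bibitem{Bao} Y.~Bao. Some foundational results for free boundary Brakke flows. arXiv:2606.14021.

\bibitem{Bers} L.~Bers. Isolated singularities of minimal surfaces. \emph{Annals of Mathematics}, 53:364--386, 1951.

\bibitem{Brakke} K.~A. Brakke. \emph{The Motion of a Surface by its Mean Curvature}. Princeton University Press, 1978.

\bibitem{CS} J.~Chen and A.~Sun. Mean curvature flow with multiplicity $2$ convergence in $\R^3$. arXiv:2312.17457.

\bibitem{Edelen} N.~Edelen. The free-boundary Brakke flow. \emph{Journal f\"ur die Reine und Angewandte Mathematik}, 758:95--137, 2020.

\bibitem{ES} L.~C. Evans and J.~Spruck. Motion of level sets by mean curvature IV. \emph{Journal of Geometric Analysis}, 5:77--114, 1995.

\bibitem{GOS} Y.~Giga, M.~Ohnuma and M.-H. Sato. On the strong maximum principle and the large time behavior of generalized mean curvature flow with the Neumann boundary condition. \emph{Journal of Differential Equations}, 154:107--131, 1999.

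\bibitem{Huisken} G.~Huisken. Non-parametric mean curvature evolution with boundary conditions. \emph{Journal of Differential Equations}, 77:369--378, 1989.

\bibitem{Lambert} B.~Lambert. The constant angle problem for mean curvature flow inside rotational tori. arXiv:1207.4422.

\bibitem{Lieberman} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LW} J.~H. Lira and G.~A. Wanderley. Mean curvature flow of Killing graphs. arXiv:1210.0629.

\bibitem{MS} A.~Mramor and A.~Sun. On the long-time limit of the mean curvature flow in closed manifolds. arXiv:2412.03475.

\bibitem{Schoen} R.~Schoen. Uniqueness, symmetry, and embeddedness of minimal surfaces. \emph{Journal of Differential Geometry}, 18:791--809, 1983.

\bibitem{Stahl} A.~Stahl. Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition. \emph{Calculus of Variations and Partial Differential Equations}, 4:385--407, 1996.

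\bibitem{STW} W.-B. Su, C.-J. Tsai and A.~Wood. Infinite-time singularities of the Lagrangian mean curvature flow. arXiv:2401.02228.

\bibitem{UL} A.~Ullrich and T.~Laux. Generic level sets in mean curvature flow are BV solutions. arXiv:2301.01097.

\end{thebibliography}

\end{document}
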